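# The Price of Justified Representation: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** In multiwinner approval voting, the *justified representation (JR)* axiom can force a committee to give up social welfare. Elkind et al. (2022) proved that for committees of size $k$ the worst-case loss is a factor of $(1+o(1))\sqrt{k}/2$, and Brill and Peters (2024) sharpened the upper bound to $k/(2\sqrt{k}-1)$. We give a proof of the sharper bound that consists of one count of voters and one averaging inequality, and that determines the loss exactly for every $k$. We then use the same construction to show that this welfare guarantee is compatible with JR and a $1-o(1)$ fraction of the optimal coverage, and to treat the stronger EJR+ axiom.

## 1 Introduction

Should a library that can afford ten journals subscribe to the ten that its readers request most often? Doing so maximizes the *social welfare*, that is, the total number of approvals of the selected items. However, it may leave a sizable group of like-minded readers with nothing to read. The *justified representation (JR)* axiom of Aziz et al. (2017) rules this out: when $n$ voters select $k$ candidates, any $n/k$ voters with a commonly approved candidate must include someone who approves a winner.

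The *social welfare price of JR*, denoted $\mathcal P_{\mathsf{sw}}(k)$, is the largest factor by which this requirement can reduce the achievable welfare. The main theorem of Elkind et al. (2022, Theorem 3.1) states that for each $\beta\in(0,2)$ and all sufficiently large $k$,

$$\mathcal P_{\mathsf{sw}}(k)\le \frac{1+\sqrt k}{\beta}.\tag{1}$$

**Our Contribution.** We give a short, self-contained proof of (1), which works with $\beta=2$ and for every $k\ge 1$ (Theorem 3.1 and Corollary 3.2).

The idea is to start with the popular candidates and attend to JR afterwards. Let $t$ be the highest approval score divided by $n/k$, rounded up. This one number plays two roles:

- The top candidate covers so many voters that JR needs at most $k-t$ further seats. We can therefore take the $t$ most approved candidates at the outset.
- A candidate added for the sake of JR has at least $n/k$ approvals, which is at least a $1/t$ fraction of any other candidate's score.

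Thus $t$ seats keep their full value, and every other seat keeps a $1/t$ fraction of it. The theorem follows by summing over the seats. The proof uses no payment system, no case analysis on how many seats JR consumes, and no asymptotic estimates.

Two extensions follow, neither of which is needed for the main proof. Theorem 3.3 combines the welfare guarantee with nearly optimal coverage, and Theorem 3.4 replaces JR with EJR+.

**Related Work.** Lackner and Skowron (2020) gave the example behind the lower bound of $\sqrt k/2$, and proved an upper bound of $\sqrt k+2$ using Proportional Approval Voting. Elkind et al. (2022) obtained (1) by greedily covering voters and filling the remaining seats with popular candidates. Their proof splits into cases according to the length of the greedy stage, and ends with an inequality in two auxiliary real parameters that they verify for large $k$.

The closest work is that of Brill and Peters (2024), to whom the bound $k/(2\sqrt k-1)$ is due. They prove it, even for EJR+, by completing the Greedy Justified Candidate Rule (GJCR) of Brill and Peters (2023) with the most approved remaining candidates. That GJCR fits into $k$ seats is itself established through voter payments. Their bound is attained when $k$ is a perfect square, and our exact value for other $k$ is a minor refinement.

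Brill and Peters (2024) also give a welfare guarantee of $2/\sqrt k-2/k$ for the Method of Equal Shares, which Baychkov, Brill, and Peters (2025) extend to participatory budgeting. As presented in the latter paper, the argument tracks voter budgets to locate the point where the rule departs from the order of popularity, and then estimates the welfare before and after that point. Baychkov (2026) obtains the guarantee $2/\sqrt k-2/k$ for a penalized form of Proportional Approval Voting.

We borrow two ingredients. The observation that each greedy step towards JR covers $n/k$ new voters is from Aziz et al. (2017). Splitting a committee into a few top candidates and other members with at least $n/k$ approvals appears in Elkind et al. (2022) and in the work of Brill and Peters and their coauthor above. Our simplification is to fix the number of top candidates in advance, so that it does not have to be extracted from the execution of a rule, and then to compare with the optimum seat by seat.

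## 2 Preliminaries

We write $[k]=\{1,\dots,k\}$. An *instance* $I=(C,\mathcal A,k)$ consists of a finite candidate set $C$, a list $\mathcal A=(A_1,\dots,A_n)$ of non-empty ballots $A_v\subseteq C$, and a positive integer $k\le |C|$. A *committee* is a set of $k$ candidates. Throughout, $q=n/k$.

Voter $v$ *approves* the candidates in $A_v$, and a set $W\subseteq C$ *covers* $v$ if $A_v\cap W\ne\varnothing$. The *score* of a candidate is the number of voters who approve it. The *social welfare* $\mathsf{sw}(W)$ is the sum of the scores of the members of $W$, and the *coverage* $\mathsf{cvr}(W)$ is the number of voters that $W$ covers. Their maxima over all committees are $\mathsf{sw}(I)$ and $\mathsf{cvr}(I)$.

**Definition 2.1 (JR).** A candidate $c$ is a *witness* for a set $W\subseteq C$ if at least $q$ voters approve $c$ and are not covered by $W$. A committee provides *justified representation* if it has no witness.

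A witness for $W$ lies outside $W$ and is a witness for every subset of $W$. Let $\mathsf{sw}_{\mathrm{JR}}(I)$ be the largest welfare of a JR committee. Then $\mathcal P_{\mathsf{sw}}(k)$ is the supremum of $\mathsf{sw}(I)/\mathsf{sw}_{\mathrm{JR}}(I)$ over instances with committee size $k$.

List the candidates as $s_1,s_2,\dots$ so that their scores satisfy $a_1\ge a_2\ge\cdots$, and let $S^i=\{s_1,\dots,s_i\}$. Then $\mathsf{sw}(I)=a_1+\dots+a_k$, and by averaging,

$$\mathsf{sw}(S^i)\ge \frac ik\,\mathsf{sw}(I)\qquad\text{for all } i\in[k].\tag{2}$$

Our proofs use the following algorithm, which has a parameter $t\in[k]$.

> **TopFirst$(t)$.** Set $w_i=s_i$ for $i\le t$. In each round $i=t+1,\dots,k$, let $w_i$ be any witness for $\{w_1,\dots,w_{i-1}\}$; if there is none, let $w_i$ be a highest-scoring candidate not yet chosen. Output $W=\{w_1,\dots,w_k\}$.

## 3 Price of Justified Representation

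All our bounds are expressed through the quantity

$$\rho(k)=\min_{t\in[k]}\left(\frac1t+\frac{t-1}{k}\right).$$

The AM–GM inequality gives $1/t+t/k\ge 2/\sqrt k$, so $\rho(k)\ge 2/\sqrt k-1/k$.

### 3.1 Social Welfare

**Theorem 3.1.** *Every instance $I$ with committee size $k$ has a JR committee $W$ with $\mathsf{sw}(W)\ge\rho(k)\,\mathsf{sw}(I)$. Such a committee can be found in polynomial time.*

*Proof.* Let $t=\lceil a_1/q\rceil$, which lies in $[k]$ because $0<a_1\le n$. Let $W$ be any output of TopFirst$(t)$; the algorithm runs in polynomial time.

Suppose that $W$ has a witness. Then a witness was available in each of the $k-t$ rounds, so each round covered at least $q$ new voters, and at least $q$ voters are still uncovered. Counting also the $a_1>(t-1)q$ voters who approve $s_1$, we get

$$n>(t-1)q+(k-t)q+q=n,$$

a contradiction. Hence $W$ provides JR.

For $i>t$, the score of $w_i$ is at least $a_i/t$. Indeed, a witness has score at least $q\ge a_1/t\ge a_i/t$, and a highest-scoring unchosen candidate has score at least $a_i$, since only $i-1$ candidates have been chosen. Summing over the seats and applying (2),

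$$
\begin{aligned}
\mathsf{sw}(W)\ \ge\ \sum_{i=1}^{t}a_i+\frac1t\sum_{i=t+1}^{k}a_i
&=\frac1t\,\mathsf{sw}(I)+\frac{t-1}{t}\,\mathsf{sw}(S^t)\\
&\ge\left(\frac1t+\frac{t-1}{k}\right)\mathsf{sw}(I).
\end{aligned}\tag{3}
$$

The last factor is at least $\rho(k)$. ∎

**Corollary 3.2.** *For every $k\ge1$,*

$$\mathcal P_{\mathsf{sw}}(k)=\frac1{\rho(k)}\le\frac{k}{2\sqrt k-1}\le\frac{1+\sqrt k}{2}.$$

*In particular, (1) holds for all $\beta\in(0,2]$ and all $k\ge 1$.*

*Proof.* Theorem 3.1 gives $\mathcal P_{\mathsf{sw}}(k)\le1/\rho(k)$, and Example A.1 in the appendix shows that equality holds. The middle inequality is the AM–GM bound above. The last one holds because $(1+\sqrt k)(2\sqrt k-1)=2k+\sqrt k-1\ge2k$. ∎

### 3.2 Combining Social Welfare and Coverage

Elkind et al. (2022, Theorem 3.3) show that their welfare bound can be achieved by a JR committee with a $3/4-o(1)$ fraction of the optimal coverage. Brill and Peters (2024) obtain the same fraction for EJR+. Since TopFirst may pick *any* witness, for JR we can raise this fraction to $1-o(1)$; we are not aware of an earlier proof of this.

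Like Elkind et al., we reserve about $2\sqrt k$ seats for popular candidates. The exchange step below is the one by which Aziz et al. (2017) show that maximizing coverage yields JR.

**Theorem 3.3.** *Every instance $I$ with committee size $k$ has a JR committee $W$ with*

$$\mathsf{sw}(W)\ge\rho(k)\,\mathsf{sw}(I)\qquad\text{and}\qquad \mathsf{cvr}(W)\ge\left(1-\frac2{\sqrt k}-\frac1k\right)\mathsf{cvr}(I).$$

*Proof.* Let $r=\lceil k\rho(k)\rceil$. Taking $t=1$ and $t=\lceil\sqrt k\rceil$ in the definition of $\rho(k)$ shows that $r\le k$ and $r<2\sqrt k+1$. It therefore suffices to achieve coverage $(1-r/k)\,\mathsf{cvr}(I)$.

Let $X$ maximize coverage among the committees containing $S^r$. By (2), we have $\mathsf{sw}(X)\ge\rho(k)\,\mathsf{sw}(I)$. To bound its coverage, take a committee with coverage $\mathsf{cvr}(I)$ and assign each covered voter to one member she approves. The $k-r$ members with the most assigned voters cover at least $(1-r/k)\,\mathsf{cvr}(I)$ voters, and they fit into a committee together with $S^r$. Hence $\mathsf{cvr}(X)\ge(1-r/k)\,\mathsf{cvr}(I)$, and we are done if $X$ provides JR.

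Otherwise, let $c$ be a witness for $X$. For each $x\in X\setminus S^r$, at least $q$ voters approve $x$ and no other member of $X$, since otherwise replacing $x$ with $c$ would increase the coverage. These $k-r$ groups, the voters who approve $s_1$, and the uncovered voters who approve $c$ are pairwise disjoint. Thus $a_1+(k-r+1)q\le n$, and so $t=\lceil a_1/q\rceil<r$.

It follows that $S^t\subseteq S^r$. As each $x\in X\setminus S^r$ is a witness for every subset of $X\setminus\{x\}$, TopFirst$(t)$ may select the members of $X\setminus S^r$ in its first $k-r$ rounds. The resulting committee covers at least $(k-r)q=(1-r/k)\,n$ voters. By the proof of Theorem 3.1, it provides JR and satisfies the welfare bound. ∎

Example A.2 shows that the term $2/\sqrt k$ is asymptotically best possible.

### 3.3 Extended Justified Representation

For $\ell\in[k]$, call $c\notin W$ an *$\ell$-witness* for $W$ if at least $\ell q$ voters approve $c$ and each approve fewer than $\ell$ members of $W$. A committee provides *EJR+* (Brill and Peters 2023) if it has no $\ell$-witness for any $\ell\in[k]$. This axiom implies extended justified representation (EJR), which in turn implies JR.

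The welfare estimate (3) carries over to EJR+ unchanged. Only the count of voters has to be replaced, and for this we use the charging scheme behind GJCR (Brill and Peters 2023).

**Theorem 3.4.** *Every instance $I$ with committee size $k$ has an EJR+ committee $W$ with $\mathsf{sw}(W)\ge\rho(k)\,\mathsf{sw}(I)$. Consequently, the social welfare prices of EJR and EJR+ are also $1/\rho(k)$.*

*Proof.* Let $t$ be the least integer in $[k]$ such that every candidate outside $S^t$ has score at most $tq$; note that $t=k$ has this property. Then $a_t>(t-1)q$, by minimality if $t>1$ and because $a_1>0$ if $t=1$.

Run TopFirst$(t)$ with one change: whenever an $\ell$-witness exists for some $\ell$, round $i$ selects one with the largest possible $\ell$, which we denote by $\ell_i$. Such a candidate has score at least $q\ge a_i/t$, so (3) holds as before.

Suppose that the output fails EJR+. An $\ell$-witness for a set is an $\ell$-witness for each of its subsets. Hence every round found one, and we can perform an additional round $k+1$. For the same reason, $\ell_{t+1}\ge\dots\ge\ell_{k+1}$, and by the choice of $t$ we have $\ell_{t+1}\le t$. Set $\ell_1=\dots=\ell_t=t$.

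For each $i\in[k+1]$, charge $1/\ell_i$ to every voter who approves $w_i$ and fewer than $\ell_i$ of $w_1,\dots,w_{i-1}$. The first $t$ candidates collect $(a_1+\dots+a_t)/t\ge a_t>(t-1)q$ in total, and each of the other $k+1-t$ collects at least $q$. The total charge therefore exceeds $kq=n$.

On the other hand, a voter whose last charge is for $w_i$ approves at most $\ell_i$ of $w_1,\dots,w_i$. She is thus charged at most $\ell_i$ times, and at most $1/\ell_i$ each time. So the total charge is at most $n$, a contradiction.

The matching lower bound on both prices follows from Example A.1, because both axioms imply JR. ∎

## 4 Conclusions and Future Work

The social welfare price of JR is governed by a single integer, the number $t$ of top candidates for which JR is guaranteed to leave room. Selecting these candidates first gives a short proof of the tight bound for every committee size.

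It would be interesting to know whether starting from the top candidates also gives the exact price of more demanding axioms, such as core stability. Another question is the exact trade-off between welfare and coverage under JR for small $k$, where the coverage bound of Theorem 3.3 is weak.

## A Omitted Examples for Section 3

**Example A.1** (after Lackner and Skowron 2020). Let $t\in[k]$ attain the minimum in the definition of $\rho(k)$, and let $n=k$. The first $t$ voters approve the same $k$ candidates, and each of the other $k-t$ voters approves only a candidate of her own. Then $\mathsf{sw}(I)=kt$. Since $q=1$, a JR committee must contain all $k-t$ private candidates, so its welfare is

$$t^2+k-t=\left(\frac1t+\frac{t-1}{k}\right)kt=\rho(k)\,\mathsf{sw}(I).$$

**Example A.2.** Let $k$ be large and $a=\lceil k^{3/4}\rceil$. There are $a$ voters who approve the same $k$ candidates, and $k$ further voters who each approve only a candidate of their own. Then $\mathsf{sw}(I)=ka$ and $\mathsf{cvr}(I)=a+k-1$.

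A committee with $j$ of the shared candidates has welfare at most $ja+k$. To reach welfare $\rho(k)\,\mathsf{sw}(I)\ge(2\sqrt k-1)a$, it needs $j\ge2\sqrt k-1-k^{1/4}$. Its coverage is then $a+k-j$, which is at most a $1-(2-o(1))/\sqrt k$ fraction of $\mathsf{cvr}(I)$. This holds whether or not the committee provides JR.
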